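\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmq}{Remark}[section]

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ind}{\mathbf{1}}

\title{An Elementary Proof of the Degree Law\\ for Recursive Trees with Fitnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider recursive trees whose vertices carry independent weights, the parent of each new batch of $\ell$ vertices being drawn with probability proportional to a function of its weight and degree. Under a Malthusian condition, Iyer found the almost sure limit of the proportion of vertices of given degree and weight by applying Nerman's ratio theorem for Crump--Mode--Jagers processes. We give a short, self-contained proof under the same hypothesis. The only probabilistic limit theorem it uses is the strong law of large numbers for i.i.d.\ random variables. This yields an approximate renewal equation along almost every path, which we solve by looking at the extreme values of the mean age of the vertices. The same lemmas give almost sure convergence of the degree distribution whenever the partition function obeys a strong law, and a short proof of condensation for affine fitness functions.
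\end{abstract}

\section{Introduction}

A \emph{recursive tree} grows by the repeated attachment of new vertices to old ones. In \emph{preferential attachment} models the choice of parent depends on its degree \cite{barabasi-albert}, and in models \emph{with fitness} it also depends on a random weight, as in the Bianconi--Barab\'asi model \cite{bianconi-barabasi} and Bianconi's growing Cayley tree \cite{bianconi}. Iyer \cite{iyer} placed these examples in a single framework, the \emph{recursive tree with independent fitnesses}. The main theorem of that paper \cite[Theorem~2.1]{iyer} identifies the limiting joint distribution of degree and weight.

The proof in \cite{iyer} follows the method of Rudas, T\'oth and Valk\'o \cite{rudas}; see also \cite{bhamidi,holmgren-janson}. The tree is embedded in a \emph{Crump--Mode--Jagers branching process}, and the result is read off from Nerman's ratio theorem \cite[Theorem~6.3]{nerman}, which contains all of the difficulty. Nerman's theory rests on a martingale indexed by the coming generation, the key renewal theorem, and strong laws for sums over independent subtrees. The ratio theorem must in addition cope with the possibility that the martingale limit vanishes. For multiplicative fitness there are also proofs by P\'olya urns \cite{borgs} and by stochastic approximation \cite{dereich-ortgiese}, but these use the linear dependence of the fitness on the degree.

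We keep the embedding and dispense with the limit theory. The starting point is that, if vertices are labelled in order of birth, those born by a given time form an \emph{initial segment} of an i.i.d.\ sequence. The ordinary strong law of large numbers therefore applies to them, however that time is chosen. It shows that the population size $V$ almost surely satisfies
\[
V(t)\sim\int V(t-s)\,\bar\xi(\dd s),
\]
where $\bar\xi$ is the mean reproduction measure. The mean age of the vertices is then, asymptotically, an average of its own past values, and a maximum principle forces the age distribution to be exponential. The degree distribution follows by integration. No martingale, renewal theorem, second moment or discretisation of the weights is needed, and we never determine the growth of $V(t)$ itself.

Several ideas here have antecedents, although we quote none of the corresponding results. The continuous time embedding goes back to Athreya and Karlin \cite{athreya-karlin}. Almost sure convergence of the age distribution was proved for Bellman--Harris processes in \cite{athreya-kaplan,kuczek}, and in general in \cite{nerman}. Deducing regular growth of a function from a comparison with its own convolution is a \emph{Mercerian} problem of the type solved by Drasin and Shea; see \cite{drasin} and \cite[Chapter~5]{bgt}. Our limiting equation \eqref{eq:icfe} is the integrated Cauchy functional equation of Choquet and Deny \cite{choquet-deny} and Lau and Rao \cite{lau-rao}. The device of following a sequence along which a limit superior is attained is that of Erd\H{o}s, Feller and Pollard \cite{efp}. Our contribution is to obtain the pathwise equation from the ordinary strong law, and to solve it in a few lines through the mean age.

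\subsection{Notation}
We write $\N_0:=\N\cup\{0\}$, $\R_+:=[0,\infty)$ and $x_+:=\max(x,0)$, and we set $1/0:=\infty$ and $e^{-\infty}:=0$. All sets and functions are Borel, and integrals without limits are over $(0,\infty)$. The letter $n$ denotes discrete time and $t$ denotes continuous time.

\subsection{The Model}
Fix a probability measure $\mu$ on $\R_+$, an integer $\ell\geq1$ and a \emph{fitness function} $f:\N_0\times\R_+\to\R_+$. Let $W,W_0,W_1,\dots$ be independent with law $\mu$. As in \cite{iyer}, we assume that $f(0,W)>0$ almost surely. Vertex $i$ has \emph{weight} $W_i$, and while it has $k\ell$ children its \emph{fitness} is $f(k,W_i)$.

The tree $\cT_0$ consists of the vertex $0$. Given $\cT_n$, choose one of its vertices with probability proportional to its fitness, and give it the children $\ell n+1,\dots,\ell n+\ell$ to form $\cT_{n+1}$. The sum $\cZ_n$ of the fitnesses in $\cT_n$ is the \emph{partition function}. The sequence $(\cT_n)_{n\geq0}$ is called a \emph{$(\mu,f,\ell)$-RIF tree}.

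\subsection{Quantities of Interest}
For $B\subseteq\R_+$, let $N_k(n,B)$ count the vertices of $\cT_n$ with exactly $k\ell$ children and weight in $B$. Let $\Xi(n,B)$ count the edges of $\cT_n$ whose parent has weight in $B$. Their limits are expressed through the following quantities, defined for $\lambda>0$:
\begin{gather*}
q^\lambda_k(B):=\E{\ind_B(W)\prod_{j=0}^{k-1}\frac{f(j,W)}{f(j,W)+\lambda}},\qquad
m(\lambda,B):=\ell\sum_{k\geq1}q_k^\lambda(B),\\
p^\lambda_k(B):=q^\lambda_k(B)-q^\lambda_{k+1}(B)
=\E{\ind_B(W)\,\frac{\lambda}{f(k,W)+\lambda}\prod_{j=0}^{k-1}\frac{f(j,W)}{f(j,W)+\lambda}}.
\end{gather*}
We abbreviate $m(\lambda):=m(\lambda,\R_+)$ and put
\[
\alpha:=\inf\{\lambda>0: m(\lambda)\leq1\}\in[0,\infty].
\]

\subsection{Technical Conditions and Overview of Results}
The two hypotheses considered in \cite{iyer} are as follows.
\begin{itemize}
\item[\textbf{C1}] We have $1<m(\lambda)<\infty$ for some $\lambda>0$.
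\item[\textbf{C2}] Almost surely, $\cZ_n/n$ converges to a constant $\gamma>0$.
\end{itemize}
Under \textbf{C1}, the function $m$ is continuous on $[\lambda,\infty)$ and decreases strictly to $0$ there. Hence $\lambda<\alpha<\infty$, and $\alpha$ is the only solution of $m(\alpha)=1$. It is called the \emph{Malthusian parameter}.

\medskip\noindent\textbf{Section~\ref{sec:c1}:} We prove the main result, Theorem~\ref{th:main}, which gives the limiting degree and edge distributions under \textbf{C1}. The proof is entirely contained in this section.

\medskip\noindent\textbf{Section~\ref{sec:further}:} We apply the same lemmas to the other two settings of \cite{iyer}.
\begin{itemize}
\item Theorem~\ref{th:c2} treats Condition~\textbf{C2}, and strengthens the convergence in probability proved in \cite{iyer} to almost sure convergence.
\item Theorem~\ref{th:affine} recovers the condensation and degeneracy theorems for affine fitness functions.
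\end{itemize}

\section{The Degree Distribution under \textbf{C1}}\label{sec:c1}
We set up the embedding and state the theorem in Section~\ref{sec:embed}. Section~\ref{sec:lln} contains the probabilistic part of the proof, and Section~\ref{sec:age} the deterministic part.

\subsection{The Continuous Time Embedding}\label{sec:embed}
Take standard exponential variables $(E_{i,j})_{i,j\geq0}$, independent of each other and of the weights, and set
\[
\tau_{i,k}:=\sum_{j=0}^{k-1}\frac{E_{i,j}}{f(j,W_i)},\qquad i\geq0,\ k\geq1.
\]
We omit the index $i$ for a generic copy. Vertex $0$ is born at time $\sigma_0=0$. A vertex $i$ born at time $\sigma_i$ bears $\ell$ children at each of the finite times $\sigma_i+\tau_{i,k}$, and \emph{newborn vertices receive the smallest unused labels}. Let $0=T_0<T_1<\cdots$ be the successive birth times, which are finite because $f(0,W)>0$. By lack of memory, given the history up to $T_n$, the vertices present wait for their next children during independent exponential times whose rates are their fitnesses. So the family trees at the times $T_n$ form a $(\mu,f,\ell)$-RIF tree, which we identify with $(\cT_n)$.

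Put $T:=\lim_n T_n\leq\infty$. We do not need to know in advance that $T=\infty$: throughout, $t<T$, and limits in $t$ are taken as $t\uparrow T$. Let $V(t)$ be the number of vertices born by time $t$, with $V(t)=0$ for $t<0$. Then $V(T_n)=\ell n+1$ and $V(t)\to\infty$, and our labelling gives
\begin{equation}\label{eq:order}
\sigma_i\leq t\quad\Longleftrightarrow\quad i<V(t).
\end{equation}
For $t,s\geq0$, the proportion of vertices which have age at least $s$ at time $t$ is
\[
r_t(s):=\frac{V(t-s)}{V(t)}.
\]

A \emph{score} is a random measure $\eta=\sum_{k\geq1}c_k\delta_{\tau_k}$ on $(0,\infty)$, where the $c_k\in\R_+$ are functions of $(W,\tau_1,\tau_2,\dots)$ and terms with $\tau_k=\infty$ are dropped. Write $\bar\eta$ for its mean measure and $\hat\eta(\lambda):=\int e^{-\lambda s}\,\bar\eta(\dd s)$. The measure $\bar\eta$ is absolutely continuous, since each $\tau_k$ has a density on $(0,\infty)$. The vertices carry i.i.d.\ copies $\eta_0,\eta_1,\dots$ of $\eta$, and by \eqref{eq:order} the total score at time $t$ is
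\begin{equation}\label{eq:score}
S_\eta(t):=\sum_{i\geq0}\int\ind_{\{\sigma_i+s\leq t\}}\,\eta_i(\dd s)
=\sum_{i\geq0}\int\ind_{\{i<V(t-s)\}}\,\eta_i(\dd s).
\end{equation}
The basic example is $\xi:=\ell\sum_{k\geq1}\delta_{\tau_k}$, which counts children. Since $\E{\ind_B(W)e^{-\lambda\tau_k}}=q_k^\lambda(B)$, we have
\[
S_\xi(t)=V(t)-1\quad(t\geq0)\qquad\text{and}\qquad\hat\xi(\lambda)=m(\lambda).
\]
Moreover, $\bar\xi$ \emph{has the same null sets as Lebesgue measure}, because $\tau_1$ has the strictly positive density $s\mapsto\E{f(0,W)e^{-f(0,W)s}}$.

\begin{theorem}[Degree and Edge Distributions under \textbf{C1}]\label{th:main}
Consider a $(\mu,f,\ell)$-RIF tree which satisfies \textbf{C1}, with Malthusian parameter $\alpha$. For every $k\in\N_0$ and $B\subseteq\R_+$, almost surely
\[
\frac{N_k(n,B)}{\ell n}\xrightarrow{n\to\infty}p_k^\alpha(B)
\qquad\text{and}\qquad
\frac{\Xi(n,B)}{\ell n}\xrightarrow{n\to\infty}m(\alpha,B).
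\]
\end{theorem}

The first limit is \cite[Theorem~2.1]{iyer}, and the second is the consequence drawn from it in \cite[Theorem~2.2]{iyer}. Earlier special cases with $\ell=1$ include constant weights \cite{rudas}, multiplicative fitness \cite{borgs,bhamidi} and additive fitness \cite{bhamidi}. The proof is completed at the end of Section~\ref{sec:age}.

\subsection{A Law of Large Numbers for Scores}\label{sec:lln}
The three lemmas of this subsection do not assume \textbf{C1}.

\begin{lemma}\label{lem:lln}
If $\eta$ is a score and $\bar\eta$ is finite, then almost surely
\begin{equation}\label{eq:lln}
S_\eta(t)=\int V(t-s)\,\bar\eta(\dd s)+o(V(t)).
\end{equation}
\end{lemma}

\begin{proof}
Given $\eps>0$, cut $(0,\infty)$ at points $0=s_0<\dots<s_J=\infty$ into intervals $I_1,\dots,I_J$ with $\bar\eta(I_j)\leq\eps$. By \eqref{eq:score} and the monotonicity of $V$,
\[
\sum_{j=1}^J\ \sum_{i<V(t-s_j)}\eta_i(I_j)\ \leq\ S_\eta(t)\ \leq\ \sum_{j=1}^J\ \sum_{i<V(t-s_{j-1})}\eta_i(I_j).
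\]
By the strong law of large numbers, almost surely $\max_{n\leq M}\big|\sum_{i<n}\eta_i(I_j)-n\bar\eta(I_j)\big|=o(M)$ as $M\to\infty$, for each $j$. Take $M=V(t)$. Then, up to an error $o(V(t))$, the quantity $S_\eta(t)$ lies between
\[
\sum_{j=1}^JV(t-s_j)\,\bar\eta(I_j)\qquad\text{and}\qquad\sum_{j=1}^JV(t-s_{j-1})\,\bar\eta(I_j).
\]
So does the integral in \eqref{eq:lln}. These two sums differ by at most $\eps\sum_j\big(V(t-s_{j-1})-V(t-s_j)\big)=\eps V(t)$. Now let $\eps\to0$ along a sequence.
\end{proof}

The measure $\bar\xi$ may be infinite. To apply \eqref{eq:lln} to it, we need to know that old vertices are rare.

\begin{lemma}\label{lem:old}
Let $0<\beta<\alpha$. Almost surely there is $C<\infty$ such that $r_t(s)\leq Ce^{-\beta s}$ for all $0\leq t<T$ and $s\geq0$.
\end{lemma}

\begin{proof}
Since $m(\beta)>1$, we can choose $L\in\N$ so that the score $\eta:=\ell\sum_{k\leq L}\ind_{\{\tau_k\leq L\}}\delta_{\tau_k}$ has $\hat\eta(\beta)>1$. Fix $c$ with $1<c<\hat\eta(\beta)$, and put $u(t):=e^{-\beta t}V(t)$. As $V\geq S_\eta$, Lemma~\ref{lem:lln} gives $(1+o(1))\,u(t)\geq\int u(t-s)e^{-\beta s}\,\bar\eta(\dd s)$. Hence there is a finite $t_0\geq L$ such that
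\[
u(t)\geq c\inf_{[t-L,\,t]}u\qquad\text{whenever }t_0\leq t<T.
\]
Let $0\leq x\leq y<T$ and $v:=\inf_{[x,y]}u>0$. For $t\in[x,y]$, either $t\geq x+t_0$, and then $u(t)\geq cv$, or $t<x+t_0$, and then $u(t)\geq e^{-\beta t_0}u(x)$ because $V$ is non-decreasing. Thus $v\geq\min\{cv,e^{-\beta t_0}u(x)\}$. Since $c>1$, we get $u(y)\geq v\geq e^{-\beta t_0}u(x)$. This is the claim for $s\leq t$, with $C=e^{\beta t_0}$. For $s>t$ we have $r_t(s)=0$.
\end{proof}

\begin{lemma}\label{lem:lln2}
The relation \eqref{eq:lln} holds almost surely for every score $\eta$ such that $\hat\eta(\lambda)<\infty$ for some $0<\lambda<\alpha$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:lln} applies to the restriction of $\eta$ to $(0,L]$, for every $L\in\N$. It remains to bound the contribution of $s>L$ to each side of \eqref{eq:lln}. Fix $\beta\in(\lambda,\alpha)$, and take $C$ from Lemma~\ref{lem:old}. The variables $X_i:=\int e^{-\lambda s}\,\eta_i(\dd s)$ are i.i.d.\ with finite mean, so $K:=\sup_{n\geq1}n^{-1}\sum_{i<n}X_i$ is almost surely finite. Since $\eta_i((j,j+1])\leq e^{\lambda(j+1)}X_i$, the contribution of $s>L$ to \eqref{eq:score} is at most
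\[
\sum_{j\geq L}e^{\lambda(j+1)}\sum_{i<V(t-j)}X_i\ \leq\ K\sum_{j\geq L}e^{\lambda(j+1)}V(t-j)\ \leq\ V(t)\cdot CKe^{\lambda}\sum_{j\geq L}e^{-(\beta-\lambda)j}.
\]
The contribution to the integral is at most $V(t)\cdot C\int_L^\infty e^{-\beta s}\,\bar\eta(\dd s)$. In both bounds, the factor multiplying $V(t)$ does not depend on $t$ and tends to $0$ as $L\to\infty$.
\end{proof}

\subsection{The Age Distribution and the Proof of Theorem~\ref{th:main}}\label{sec:age}

\begin{prop}\label{prop:age}
Under \textbf{C1}, almost surely $T=\infty$ and $r_t(s)\to e^{-\alpha s}$ for every $s\geq0$.
\end{prop}

\begin{proof}
Take $\lambda<\alpha$ as in \textbf{C1}. By Lemma~\ref{lem:old}, and Lemma~\ref{lem:lln2} with $\eta=\xi$, almost surely
\begin{equation}\label{eq:renewal}
r_t(s)\leq Ce^{-\lambda s}\qquad\text{and}\qquad\int r_t(s)\,\bar\xi(\dd s)\longrightarrow1.
\end{equation}
Fix an outcome for which this holds; the rest of the argument is deterministic. The bound $Ce^{-\lambda s}$ is integrable for both Lebesgue measure and $\bar\xi$, which justifies each passage to the limit below. If $T$ were finite, we would have $r_t(s)\to0$ for all $s>0$, contradicting \eqref{eq:renewal}. So $T=\infty$.

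The mean age $A(t):=\int r_t(s)\,\dd s$ is bounded. Let $\rho$ be either its limit superior or its limit inferior. Consider any sequence $t_n\to\infty$ such that $A(t_n)\to\rho$ and $r_{t_n}$ converges pointwise to a function $r$. Such sequences exist by Helly's selection theorem, as each $r_t$ is non-increasing with values in $[0,1]$. For $x\geq0$ and $t\geq x$ we have
\begin{equation}\label{eq:shift}
r_t(x+s)=r_t(x)\,r_{t-x}(s).
\end{equation}
Integrate this against $\bar\xi(\dd s)$ and let $t=t_n\to\infty$. By \eqref{eq:renewal},
\begin{equation}\label{eq:icfe}
r(x)=\int r(x+s)\,\bar\xi(\dd s)\qquad\text{for all }x\geq0.
\end{equation}
Integrating \eqref{eq:shift} against $\dd s$ instead gives
\[
R(x):=\int_x^\infty r(s)\,\dd s=\lim_{n\to\infty}r_{t_n}(x)\,A(t_n-x).
\]
By the choice of $\rho$, the function $D:=R-\rho r$ therefore vanishes at $0$ and has constant sign: $D\leq0$ if $\rho$ is the limit superior, and $D\geq0$ if it is the limit inferior. By Tonelli's theorem $R$ also satisfies \eqref{eq:icfe}, hence so does $D$. In particular,
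\[
\int D(s)\,\bar\xi(\dd s)=D(0)=0.
\]
Thus $D=0$ almost everywhere for $\bar\xi$, and so for Lebesgue measure.

Taking $x=0$ in \eqref{eq:icfe} gives $\int r\,\dd\bar\xi=1$, so $\rho=\int r(s)\,\dd s>0$. The absolutely continuous function $R$ satisfies $R(0)=\rho$ and $R'=-r=-R/\rho$ almost everywhere. Therefore $r(s)=e^{-s/\rho}$ almost everywhere, and in fact everywhere, since $r$ is monotone and $r(0)=1$. Now $\int r\,\dd\bar\xi=1$ reads $m(1/\rho)=1$, that is, $\rho=1/\alpha$.

This holds for both choices of $\rho$, so $A(t)\to1/\alpha$. The argument therefore applies to \emph{every} sequence $t_n\to\infty$ along which $r_{t_n}$ converges pointwise, and the limit is always $e^{-\alpha s}$. Helly's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\eta\leq\xi$ be a score. By Lemma~\ref{lem:lln2}, Proposition~\ref{prop:age} and dominated convergence with the bound in \eqref{eq:renewal}, almost surely
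\[
\frac{S_\eta(T_n)}{\ell n+1}=\int r_{T_n}(s)\,\bar\eta(\dd s)+o(1)\longrightarrow\hat\eta(\alpha).
\]
For $\eta=\ind_B(W)\,\xi$ we have $S_\eta(T_n)=\Xi(n,B)$ and $\hat\eta(\alpha)=m(\alpha,B)$, which gives the second limit. For $\eta=\ind_B(W)\,\delta_{\tau_k}$ with $k\geq1$, the total $S_\eta(T_n)$ counts the vertices of $\cT_n$ with weight in $B$ and at least $k\ell$ children. Their proportion thus tends to $\hat\eta(\alpha)=q_k^\alpha(B)$. The same is true for $k=0$, by the strong law applied to $\ind_B(W_i)$. Subtracting the statements for $k$ and $k+1$ gives the first limit.
\end{proof}

\begin{rmq}
The proof is unchanged if the weights take values in an arbitrary measurable space, so it covers random sequences of fitnesses. If the assumption $f(0,W)>0$ is dropped, it applies on the event that the tree grows forever.
\end{rmq}

\section{Further Applications of the Lemmas}\label{sec:further}
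We no longer assume \textbf{C1}. To include the degenerate cases, we set $p_k^\infty(B):=\mu(B)\ind_{\{k=0\}}$ and $m(\infty,B):=0$.

\subsection{The Degree Distribution under \textbf{C2}}
The partition function controls the age distribution directly. Let
\[
a:=\liminf_{n\to\infty}\frac{\cZ_n}{n}\qquad\text{and}\qquad b:=\limsup_{n\to\infty}\frac{\cZ_n}{n}.
\]

\begin{lemma}\label{lem:compare}
Almost surely, $e^{-bs}\leq\liminf_t r_t(s)\leq\limsup_t r_t(s)\leq e^{-as}$ for all $s>0$.
\end{lemma}

\begin{proof}
The variables $Y_n:=\cZ_n(T_{n+1}-T_n)$ are i.i.d.\ standard exponential. So $\sum_n(Y_n-1)/(n+1/\ell)$ converges almost surely, its terms being independent and centred with summable variances. Put $z(t):=\cZ_n/(n+1/\ell)$ for $T_n\leq t<T_{n+1}$. Then $\int_0^{T_n}z=\sum_{j<n}Y_j/(j+1/\ell)$, and hence $\int_0^tz-\log V(t)$ has a finite limit. If $T=\infty$, this gives $\log r_t(s)=-\int_{t-s}^tz+o(1)$, and the claim follows. If $T<\infty$, then $z$ is unbounded, so $b=\infty$, while $r_t(s)\to0$.
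\end{proof}

The next result was proved with convergence in probability in \cite[Theorems~4.1 and~4.4]{iyer}, by moment calculations.

\begin{theorem}\label{th:c2}
Suppose that $\cZ_n/n$ converges almost surely to a constant $\gamma\in(0,\infty]$. Then, for every $k\in\N_0$ and $B\subseteq\R_+$, almost surely $N_k(n,B)/\ell n\to p_k^\gamma(B)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:compare}, $r_t(s)\to e^{-\gamma s}$ for $s>0$. Apply Lemma~\ref{lem:lln} and bounded convergence to the scores $\ind_B(W)\,\delta_{\tau_k}$, and subtract as in the proof of Theorem~\ref{th:main}.
\end{proof}

\subsection{Affine Fitness Functions when \textbf{C1} Fails}
Let $f(k,w)=g(w)k+h(w)$ with $g,h>0$. Inside expectations we write $g,h$ for $g(W),h(W)$, and we let $\lambda^*\in(0,\infty]$ be the essential supremum of $g(W)$. Given $W$, the times $\tau_k$ are the jumps of a linear birth process, whose mean solves $y'=gy+h$ with $y(0)=0$. So $\xi$ has conditional mean measure $\ell he^{gs}\,\dd s$, and
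\[
m(\lambda,B)=\ell\,\E{\frac{h}{(\lambda-g)_+}\,;\,W\in B}.
\]

\begin{theorem}\label{th:affine}
Suppose that $f$ is as above and that \textbf{C1} fails. Then $\alpha=\infty$ if $\E{h}=\infty$, and $\alpha=\lambda^*$ otherwise. Moreover, the following hold almost surely.
\begin{enumerate}
\item $\cZ_n/n\to\alpha$.
\item $N_k(n,B)/\ell n\to p_k^\alpha(B)$, for any given $k$ and $B$.
\item $\Xi(n,B)/\ell n\to m(\alpha,B)$, for any given $B$ such that $m(\lambda,B)<\infty$ for some $0<\lambda<\alpha$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorems~3.1 and~3.4]{iyer}, which were proved by coupling with truncated trees. Indeed, if $\alpha<\infty$, the third assertion applies to every $B\subseteq\{g<\lambda^*-\eps\}$. So, for each $\eps>0$, a proportion at least $1-m(\alpha)$ of the edges \emph{condenses} on $\{g\geq\lambda^*-\eps\}$. If $\alpha=\infty$, it applies to every set on which $g$ and $h$ are bounded. The idea of feeding bounds on $\cZ_n/n$ back into $\cZ_n$, used in the proof, is taken from Dereich and Ortgiese \cite{dereich-ortgiese}.

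\begin{proof}
The strong law gives $a\geq\ell\,\E{h}>0$. If $\E{h}=\infty$, then $m\equiv\infty$, so $\alpha=\infty$ and the first assertion holds.

Suppose that $\E{h}<\infty$. Then $m$ is infinite below $\lambda^*$, and finite and strictly decreasing above $\lambda^*$. As \textbf{C1} fails, $m<1$ above $\lambda^*$, and so $\alpha=\lambda^*$. For $0<c<\infty$, the score $\eta^c:=(c-g(W))_+\,\xi$ satisfies
\[
\hat\eta^c(x)=\ell\,\E{h\,\frac{c-g}{x-g}\,;\,g<c},\qquad x\geq c.
\]
The tree $\cT_n$ has $\ell n$ edges, and $g\geq c-(c-g)_+$. Summing the fitnesses therefore gives
\begin{equation}\label{eq:partition}
\frac{\cZ_n}{n}\ \geq\ c+\ell\,\E{h}-\frac{S_{\eta^c}(T_n)}{\ell n}+o(1),
\end{equation}
with equality when $c=\lambda^*<\infty$. Fix an outcome for which \eqref{eq:partition} and the countably many instances of the lemmas used below hold.

Suppose that $a<\lambda^*$, and let $c\in(0,a)$ be rational. Lemmas~\ref{lem:old}, \ref{lem:lln2} and~\ref{lem:compare} and the reverse Fatou lemma give $\limsup_t S_{\eta^c}(t)/V(t)\leq\hat\eta^c(c)=\ell\,\E{h;g<c}$. By \eqref{eq:partition},
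\[
a\geq c+\ell\,\E{h;g\geq c}\geq c+\ell\,\E{h;g\geq a}.
\]
Letting $c\uparrow a$ gives $\E{h;g\geq a}=0$, which contradicts $a<\lambda^*$.

Suppose that $b>\lambda^*$, and take $c=\lambda^*$. Then $b<\infty$ by \eqref{eq:partition}. Apply Lemma~\ref{lem:lln} to the restrictions of $\eta^c$ to $(0,L]$, $L\in\N$. With Lemma~\ref{lem:compare} and Fatou's lemma, this gives $\liminf_t S_{\eta^c}(t)/V(t)\geq\hat\eta^c(b)$. By \eqref{eq:partition},
\[
b\leq\lambda^*+\ell\,\E{h}-\hat\eta^c(b)=\lambda^*+(b-\lambda^*)\,m(b)<b,
\]
again a contradiction. This proves the first assertion.

The second assertion now follows from Theorem~\ref{th:c2}. For the third, apply Lemma~\ref{lem:lln2} to $\ind_B(W)\,\xi$. Since $r_t(s)\to e^{-\alpha s}$ by Lemma~\ref{lem:compare}, we conclude by dominated convergence, using Lemma~\ref{lem:old} with $\beta=\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{athreya-kaplan}
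K.~B. Athreya and N.~Kaplan, \emph{Convergence of the age distribution in the one-dimensional supercritical age-dependent branching process}, Ann. Probab. \textbf{4} (1976), 38--50.

\bibitem{athreya-karlin}
K.~B. Athreya and S.~Karlin, \emph{Embedding of urn schemes into continuous time Markov branching processes and related limit theorems}, Ann. Math. Statist. \textbf{39} (1968), 1801--1817.

\bibitem{barabasi-albert}
A.-L. Barab\'asi and R.~Albert, \emph{Emergence of scaling in random networks}, Science \textbf{286} (1999), 509--512.

\bibitem{bhamidi}
S.~Bhamidi, \emph{Universal techniques to analyze preferential attachment trees: global and local analysis}, preprint, 2007.

\bibitem{bianconi}
G.~Bianconi, \emph{Growing Cayley trees described by a Fermi distribution}, Phys. Rev. E \textbf{66} (2002), 036116.

\bibitem{bianconi-barabasi}
G.~Bianconi and A.-L. Barab\'asi, \emph{Bose--Einstein condensation in complex networks}, Phys. Rev. Lett. \textbf{86} (2001), 5632--5635.

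\bibitem{bgt}
N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{borgs}
C.~Borgs, J.~Chayes, C.~Daskalakis and S.~Roch, \emph{First to market is not everything: an analysis of preferential attachment with fitness}, Proc. 39th ACM Symposium on Theory of Computing, 2007, 135--144.

\bibitem{choquet-deny}
G.~Choquet and J.~Deny, \emph{Sur l'\'equation de convolution $\mu=\mu*\sigma$}, C. R. Acad. Sci. Paris \textbf{250} (1960), 799--801.

\bibitem{dereich-ortgiese}
S.~Dereich and M.~Ortgiese, \emph{Robust analysis of preferential attachment models with fitness}, Combin. Probab. Comput. \textbf{23} (2014), 386--411.

\bibitem{drasin}
D.~Drasin, \emph{Tauberian theorems and slowly varying functions}, Trans. Amer. Math. Soc. \textbf{133} (1968), 333--356.

\bibitem{efp}
P.~Erd\H{o}s, W.~Feller and H.~Pollard, \emph{A property of power series with positive coefficients}, Bull. Amer. Math. Soc. \textbf{55} (1949), 201--204.

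\bibitem{holmgren-janson}
C.~Holmgren and S.~Janson, \emph{Fringe trees, Crump--Mode--Jagers branching processes and $m$-ary search trees}, Probab. Surv. \textbf{14} (2017), 53--154.

\bibitem{iyer}
T.~Iyer, \emph{Degree distributions in recursive trees with fitnesses}, arXiv:2005.02197.

\bibitem{kuczek}
T.~Kuczek, \emph{On the convergence of the empiric age distribution for one dimensional supercritical age dependent branching processes}, Ann. Probab. \textbf{10} (1982), 252--258.

\bibitem{lau-rao}
K.-S. Lau and C.~R. Rao, \emph{Integrated Cauchy functional equation and characterizations of the exponential law}, Sankhy\=a Ser. A \textbf{44} (1982), 72--90.

\bibitem{nerman}
O.~Nerman, \emph{On the convergence of supercritical general (C-M-J) branching processes}, Z. Wahrsch. Verw. Gebiete \textbf{57} (1981), 365--395.

\bibitem{rudas}
A.~Rudas, B.~T\'oth and B.~Valk\'o, \emph{Random trees and general branching processes}, Random Structures Algorithms \textbf{31} (2007), 186--202.

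\end{thebibliography}
\end{document}
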